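\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\haf}{\operatorname{haf}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Random sums over perfect matchings rarely cancel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F$ be a polynomial whose monomials are perfect matchings of a graph or
hypergraph. Determinants, permanents, Pfaffians and hafnians, with any pattern
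of zero entries, are examples. We prove that the value of $F$ at arbitrary
independent random variables is no more concentrated, at any scale, than its
value at Gaussian variables placed on a percolated copy of the graph. The
inequality has no error term, and its constants do not depend on the degree of
$F$ or on the number of variables. In particular, the probability that $F$ takes
a given value is at most the probability that the percolation destroys all of
its monomials. As an application we obtain small-ball estimates of the optimal
exponential order on expanding graphs, for all densities down to a constant
multiple of the perfect matching threshold.
\end{abstract}

\maketitle

\section{Introduction}

Let $\xi$ be a vector of independent random variables, for instance uniform on
$\{0,1\}$, and let $F$ be a polynomial. A large part of combinatorial random
matrix theory consists of special cases of one problem.

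\begin{question}\label{q:general}
How likely is it that $F(\xi)$ is zero, or much smaller than its typical size?
\end{question}

For linear $F$ this is the Littlewood--Offord problem, solved by Erd\H os
\cite{Erd}. Costello, Tao and Vu \cite{CTV} proved a version for polynomials of
bounded degree, and used it to show that random symmetric matrices are
non-singular with high probability. The optimal bounds are due to Kwan and
Sauermann \cite{KS2} in degree two and to Grebennikov \cite{Gre} in every fixed
degree.

These inequalities deteriorate with the degree, and the polynomials of matrix
theory have degree comparable to the dimension. Such polynomials have therefore
been studied one at a time. For the determinant of a Bernoulli matrix, Koml\'os
\cite{Kom} showed that the vanishing probability tends to zero, Kahn, Koml\'os
and Szemer\'edi \cite{KKS} that it is exponentially small (see \cite{BVW} for
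general entries), and Tikhomirov \cite{Tik} found the exponential rate. For
symmetric sign matrices, \cite{CTV} ends with conjectures on the size of the
determinant and on the singularity probability. The first was proved by Tao and
Vu \cite{TV3}. For the second, Campos, Jenssen, Michelen and Sahasrabudhe
\cite{CJMS} obtained an exponential bound, and the sharp rate appears in the
preprint \cite{OAI}.

All of this work on determinants rests on linear algebra. Without it, progress
has been slower. Tao and Vu \cite{TV2} showed that the permanent of an $N$ by
$N$ sign matrix has size $N^{(1/2-o(1))N}$ with probability $1-N^{-c}$, and Chen
\cite{Chen} raised the lower bound to $c^N\sqrt{N!}$. Hunter, Kwan and Sauermann
\cite{HKS} proved that the permanent takes each value with exponentially small
probability. They note that their argument can be extended to intervals of
length $N^{(1/2-\varepsilon)N}$. For Gaussian entries, much more precise results
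are known for the permanent \cite{KL} and the hafnian \cite{Pant,Zhao1,Zhao2}.
One would like to understand these results as instances of a single inequality.

\begin{question}\label{q:main}
Is there a Littlewood--Offord inequality, with no dependence on the degree, which
applies to all sums over perfect matchings, whatever the graph, the coefficients
and the distributions of the variables?
\end{question}

In this paper we show that there is. Let $G=(V,E)$ be a finite hypergraph on $n$
vertices. Its edges are non-empty subsets of $V$, and they may be repeated. A
\emph{matching} is a set of pairwise disjoint edges, and it is \emph{perfect} if
it covers $V$. A \emph{$G$-polynomial} is an expression
$$F(x)=\sum_{M}c_M\prod_{e\in M}x_e,\qquad c_M\in\C,$$
where $M$ runs over all matchings, including the empty one. The \emph{leading
part} $f$ of $F$ is the same sum restricted to perfect matchings. We write
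$\M(F)$ for the set of perfect matchings with $c_M\neq0$. Note that $F-z$ has the
same leading part as $F$ for every $z\in\C$.

When $G$ is bipartite, this class contains the determinant, the permanent and all
immanants of a matrix supported on $G$. For a general graph it contains the
hafnian of a symmetric matrix and the Pfaffian of a skew-symmetric one.

Given independent complex random variables $\xi_e$, we put
$\tilde\xi_e:=\xi_e-\xi_e'$, where $\xi'$ is an independent copy of $\xi$. We
measure concentration near zero with the kernel
$$K(z):=(1+|z|^2)^{-1/2}.$$

\begin{theorem}\label{thm:main}
Let $F$ be a $G$-polynomial with leading part $f$, and let $\xi_e$, $e\in E$, be
arbitrary independent complex random variables. Let $0<s<1$ and
$\alpha:=(s/100)^2$. Let $U\subseteq V$ contain each vertex independently with
probability $s$.
\begin{itemize}
\item[(i)] Form $H$ from $G$ by deleting the edges contained in $U$, and keeping
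each other edge $e$ independently with probability
$\alpha^{|e|}\,\P(\tilde\xi_e\ne0)$. Then
$$\P\big(F(\xi)=0\big)\le \P\big(H\text{ contains no member of }\M(F)\big).$$
\item[(ii)] More generally, let $\eta_e:=0$ if $e\subseteq U$ and
$\eta_e:=b_e\gamma_e\tilde\xi_e$ otherwise. Here $b_e\in\{0,1\}$ has mean
$\alpha^{|e|}$, $\gamma_e$ is a standard real Gaussian, and $U$ and all the
$b_e,\gamma_e,\tilde\xi_e$ are independent. Then for every $\varepsilon>0$,
$$\E\,K\big(F(\xi)/\varepsilon\big)\le\E\,K\big(f(\eta)/\varepsilon\big).$$
\end{itemize}
\end{theorem}

Part (i) replaces a question about cancellation by a question about the existence
of a perfect matching. Its right-hand side depends only on which coefficients are
non-zero. Part (ii) transfers small-ball estimates from conditionally Gaussian
variables to arbitrary ones. We make no assumption on means or moments, so any
deterministic shift of the variables is allowed.

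\begin{remark}\label{rem:sharp}
In this generality the set $U$ is needed, and the exponent $2$ in the definition
of $\alpha$ cannot be lowered. Take one vertex with $N$ repeated edges, $N$ even,
and $F=x_1+\dots+x_N$ with random signs. The left-hand side of (i) has order
$N^{-1/2}$, and the right-hand side is at most $s+(1-\alpha/2)^N$. The best
choice of $s$ gives $O(\sqrt{\log N/N})$.
\end{remark}

Here is a class of graphs for which the right-hand sides are easy to estimate.

\begin{definition}
A simple bipartite graph with two parts of size $m$ and maximum degree at most
$D$ is a \emph{$(\delta,D)$-expander} if any subsets $A,B$ of the two parts with
$|A|+|B|>m$ are joined by at least $\delta D\min(|A|,|B|)$ edges. A graph is
\emph{$(\delta,D)$-expanding} if it has a spanning subgraph which is a
vertex-disjoint union of $(\delta,D)$-expanders.
\end{definition}

The graphs $K_{m,m}$ and $K_{2m}$ are $(1/2,m)$-expanding. By the expander mixing
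lemma, a $D$-regular bipartite graph whose biadjacency matrix has second singular
value at most $(1-2\delta)D$ is a $(\delta,D)$-expander. The pattern of a band
matrix of width $D$ is $(1/4,D)$-expanding, as it contains a block diagonal
pattern. A large graph on $2m$ vertices with minimum degree at least
$(1+4\delta)m$ is $(\delta,m)$-expanding, as one sees from a random
equipartition.

\begin{theorem}\label{thm:expander}
For each $0<\delta\le1$ there are $c,C>0$ such that the following holds. Let $G$
be a $(\delta,D)$-expanding graph on $n$ vertices, and let $F$ be a
$G$-polynomial with $|c_M|\ge1$ for every perfect matching $M$. Let the $\xi_e$
be independent with $\P(|\tilde\xi_e|\ge1)\ge p$, where $pD\ge C\log n$. Then
$$\sup_{z\in\C}\P\big(|F(\xi)-z|\le(cpD)^{n/4}\big)\le\exp(-cpD).$$
If we assume only that $c_M\neq0$ and $\P(\tilde\xi_e\neq0)\ge p$, then
$\sup_z\P(F(\xi)=z)\le\exp(-cpD)$.
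\end{theorem}

For example, let $A_N$ be a large $N$ by $N$ Bernoulli matrix, and let $Q_n$ be
the random symmetric matrix of \cite{CTV}, with $n$ large and even. Then for
every $z$,
$$\P\big(|\per A_N-z|\le c^N\sqrt{N!}\big)\le\exp(-cN),$$
$$\P\big(|\haf Q_n-z|\le(cn)^{n/4}\big)\le\exp(-cn).$$
The first estimate combines the scale of \cite{Chen} with the probability of
\cite{HKS}. It also holds for the determinant, so it contains the exponential
bound of \cite{KKS}, with a different constant. We know of no earlier published
exponential bound for the point probabilities of hafnians with discrete entries,
or of permanents supported on sparse expanders. The theorem also shows that the
number of perfect matchings of $G(n,p)$, with $n$ even and
$C\log n/n\le p\le1/2$, takes each value with probability at most $\exp(-cpn)$.

\begin{remark}
When $G$ itself has maximum degree at most $D$, Theorem \ref{thm:expander} is
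optimal up to the value of $c$. If the variables vanish with probability
$1-p\ge1/2$, then all the variables at a given vertex vanish with probability at
least $\exp(-2pD)$, and then $f(\xi)=0$. If the variables are centred with
variance $p$ and $|c_M|=1$, then $\E|f(\xi)|^2\le(pD)^{n/2}$.

Our method needs $F$ to have degree at most one in the variables at each vertex.
The determinant and the permanent of a \emph{symmetric} matrix have degree two
there, and they are not covered. Nor do we obtain sharp constants in the
exponent. See Section \ref{sec:open}.
\end{remark}

Section \ref{sec:approach} describes the method and derives Theorem
\ref{thm:main} from two lemmas, which are proved in Sections \ref{sec:mono} and
\ref{sec:LO}. Theorem \ref{thm:expander} is proved in Section
\ref{sec:expander}. Section \ref{sec:general} treats ranks, ordinary edge
percolation and hypergraphs, and Section \ref{sec:open} lists some open problems.

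\medskip
\noindent{\bf Notation.} All hypergraphs have at least one vertex, and logarithms
are natural. The characteristic function of a complex random variable $X$ is
$\widehat X(z):=\E\exp(i\re(zX))$, $z\in\C$. The \emph{star} of a vertex is the
set of edges containing it.

\section{The approach and main lemmas}\label{sec:approach}

Our starting point is the principle that a sum of many independent terms is much
less concentrated than a thinned copy of itself. It goes back to Kesten
\cite{Kes} and Hal\'asz \cite{Hal}. It is the source of the exponential bounds in
\cite{KKS,TV1,BVW}, where it is applied to the hyperplane spanned by the rows.
Hunter, Kwan and Sauermann \cite{HKS} saw that it can be used without linear
algebra, in a recursion on the minors of a full matrix. Their paper is the
closest to ours.

The principle fails when the sum has few non-zero coefficients, and these
arguments control that event separately, using the structure of the matrix at
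hand. We build it into the inequality instead. A sum which gains nothing from
thinning is so sparse that it can be compared with a sparse Gaussian sum. This
leads to a bound which is valid for all coefficients and is a convex combination
of two terms: the thinned sum, with weight $s$, and a thinned Gaussian sum, with
weight $1-s$.

We apply this bound once at every vertex and read the weights as probabilities.
An edge becomes Gaussian unless the first term is selected at all of its
vertices. The remaining edges can be discarded, by the positivity of the
characteristic functions involved. Such positivity was used to remove shifts from
Gaussian permanents and hafnians in \cite{KL,Zhao2}. We need it in the following
form.

\begin{lemma}\label{lem:mono}
Let $F$ be a $G$-polynomial with leading part $f$. Let $X=(X_e)$ and $Y=(Y_e)$
each have independent coordinates. Suppose that every $\widehat Y_e$ is real and
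that $|\widehat X_e|\le\widehat Y_e$ on $\C$. Then $\E K(F(X))\le\E K(f(Y))$.
\end{lemma}

Thinning is most convenient for compound Poisson variables, whose use as
majorants is classical in the study of concentration functions (see \cite{Ess}).

\begin{definition}
A \emph{configuration} $\mathcal C$ assigns to each edge $e$ a rate $\rho_e\ge0$
and a type, \emph{rough} or \emph{smooth}. It determines independent variables
$X_e$ as follows. The variable $X_e$ is the sum of a Poisson number, of mean
$\rho_e$, of independent copies of $\tilde\xi_e$ if $e$ is rough, and of
$\gamma_e\tilde\xi_e$ if $e$ is smooth. We put $\Phi(\mathcal C):=\E K(f(X))$.
\end{definition}

Since $\tilde\xi_e$ is symmetric, we have
\begin{equation}\label{eq:cf}
\widehat X_e(z)=
\begin{cases}
\exp\big(-\rho_e\,\E[1-\cos\re(z\tilde\xi_e)]\big)&\text{if $e$ is rough,}\\[1mm]
\exp\big(-\rho_e\,\E[1-\exp(-\tfrac12(\re(z\tilde\xi_e))^2)]\big)&\text{if $e$ is smooth.}
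\end{cases}
\end{equation}
Set
$$\theta:=s^2/2400.$$

\begin{lemma}\label{lem:vertex}
Let $\mathcal C$ be a configuration and $u$ a vertex. Obtain $\mathcal C^-$ by
multiplying the rate of every rough edge in the star of $u$ by $\theta$. Obtain
$\mathcal C^+$ from $\mathcal C^-$ by making these edges smooth. Then
$$\Phi(\mathcal C)\le s\,\Phi(\mathcal C^-)+(1-s)\,\Phi(\mathcal C^+).$$
\end{lemma}

We first show how the two lemmas give the main theorem.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We begin with (ii). Dividing the coefficients by $\varepsilon$, we may take
$\varepsilon=1$. Let $\mathcal C_0$ be the configuration in which every edge is
rough with rate $1/2$. We have
$|\widehat{\xi_e}(z)|^2=\E\cos\re(z\tilde\xi_e)$, and $y\le\exp(-(1-y^2)/2)$ for
all $y\ge0$. So \eqref{eq:cf} and Lemma \ref{lem:mono} give
$$\E K(F(\xi))\le\Phi(\mathcal C_0).$$

Order the vertices. Apply Lemma \ref{lem:vertex} at the first vertex, then at the
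second vertex to each of the two resulting configurations, and so on. After $n$
rounds we have
$$\Phi(\mathcal C_0)\le\sum_{U\subseteq V}s^{|U|}(1-s)^{n-|U|}\,\Phi(\mathcal C_U),$$
where $\mathcal C_U$ results from the operation $-$ at the vertices of $U$ and
the operation $+$ at the others.

Fix $U$, and let $X$ be the vector determined by $\mathcal C_U$. We claim that
$|\widehat X_e|\le\widehat{\eta_e}$ for every $e$, where the law of $\eta_e$ is
taken conditionally on $U$. If $e\subseteq U$, then $\widehat{\eta_e}=1$ and
there is nothing to prove. Otherwise $e$ became smooth at its first vertex
outside $U$ and was not changed afterwards. Its rate is therefore at least
$\theta^{|e|}/2$. Write $y\in[0,1]$ for the expectation in the second line of
\eqref{eq:cf}. Using $\exp(-x)\le1-x/2$ on $[0,1]$ and $\alpha\le\theta/4$, we
get
$$0\le\widehat X_e(z)\le\exp(-\theta^{|e|}y/2)\le1-\theta^{|e|}y/4
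\le1-\alpha^{|e|}y=\widehat{\eta_e}(z).$$
This proves the claim. Lemma \ref{lem:mono}, applied to $f$, now gives
$\Phi(\mathcal C_U)\le\E[K(f(\eta))\mid U]$, and (ii) follows by averaging
over $U$.

For (i), let $\varepsilon\to0$ in (ii). By bounded convergence,
$\P(F(\xi)=0)\le\P(f(\eta)=0)$. The edges $e\not\subseteq U$ with
$b_e\tilde\xi_e\ne0$ form a hypergraph distributed as $H$. Condition on $U$, $b$
and $\tilde\xi$. If this hypergraph contains a member of $\M(F)$, then $f(\eta)$
is a non-zero polynomial in the Gaussian variables $\gamma_e$, and so it vanishes
with probability zero.
\end{proof}

\section{Proof of Lemma \ref{lem:mono}}\label{sec:mono}

Let $\tau,\zeta_1,\zeta_2$ be independent standard real Gaussians, and put
$\zeta:=\zeta_1+i\zeta_2$. For $z\in\C$,
$$\E\exp(i\tau\re(\zeta z))=\E\exp(-\tau^2|z|^2/2)=K(z).$$
Hence, for independent variables $Z_e$ and constants $a_0,a_e\in\C$,
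\begin{equation}\label{eq:fourier}
\E K\Big(a_0+\sum_ea_eZ_e\Big)
=\E_{\tau,\zeta}\Big[\exp(i\tau\re(\zeta a_0))\prod_e\widehat Z_e(\tau\zeta a_e)\Big].
\end{equation}

List the vertices as $u_1,\dots,u_n$, and take $X$ and $Y$ independent of each
other. Let $F_j$ be the sum of those terms of $F$ whose matching covers
$u_1,\dots,u_j$. Let $Z^j_e:=Y_e$ if $e$ contains one of $u_1,\dots,u_j$, and
$Z^j_e:=X_e$ otherwise. Then $F_0(Z^0)=F(X)$ and $F_n(Z^n)=f(Y)$. It is enough to
prove that
\begin{equation}\label{eq:step}
\E K(F_{j-1}(Z^{j-1}))\le\E K(F_j(Z^j))\qquad(1\le j\le n).
\end{equation}

A matching has at most one edge in the star of $u_j$. Therefore
$$F_{j-1}=a_0+\sum_{e\ni u_j}a_ex_e,\qquad F_j=\sum_{e\ni u_j}a_ex_e,$$
where $a_0$ and the $a_e$ are polynomials in the variables outside this star.
The vectors $Z^{j-1}$ and $Z^j$ agree outside the star, and we condition on those
coordinates. For $e\ni u_j$, the variable $Z^{j-1}_e$ is $X_e$ or $Y_e$. In both
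cases its characteristic function is bounded in modulus by $\widehat Y_e$. By
\eqref{eq:fourier}, the conditional expectation on the left of \eqref{eq:step} is
at most
$$\E_{\tau,\zeta}\prod_{e\ni u_j}\widehat Y_e(\tau\zeta a_e).$$
By \eqref{eq:fourier} with $a_0=0$, this is the conditional expectation on the
right. \qed

\section{A relative Littlewood--Offord inequality}\label{sec:LO}

Let $\Pi$ be a finite measure on $\R$, and define
$$\psi(t):=\int(1-\cos tv)\,d\Pi(v),\qquad
\chi(t):=\int\big(1-e^{-t^2v^2/2}\big)\,d\Pi(v).$$
Both functions are even and continuous, and they vanish at $0$. The function
$\chi$ is non-decreasing on $[0,\infty)$. The function $\psi$ may return to zero
many times, which reflects arithmetic structure in $\Pi$. The next inequality
shows that thinning pays for all of these returns.

\begin{theorem}\label{thm:relative}
Let $0<s<1$ and $\theta=s^2/2400$. For every non-negative, non-increasing,
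integrable function $h$ on $[0,\infty)$,
$$\int_0^\infty e^{-\psi}h\le s\int_0^\infty e^{-\theta\psi}h
+(1-s)\int_0^\infty e^{-\theta\chi}h.$$
\end{theorem}

\begin{proof}
Each level set $\{h>y\}$ with $y>0$ is empty or a bounded interval starting at
$0$. By integrating over $y$, it suffices to treat the indicator function of an
interval $[0,T]$. Put $m:=\lceil12/s\rceil$. Then $m\le13/s$, and so
$\theta\le1/(14m^2)$.

\medskip
\emph{Case 1: $\psi(t)\ge m^2$ for some $t\in[0,T]$.} We use a variant of
Hal\'asz's sumset argument. Put $\varphi:=\sqrt\psi$. Since $\sqrt2\,\varphi(t)$
is the norm of $v\mapsto1-e^{itv}$ in $L^2(\Pi)$, the function $\varphi$ is even
and subadditive. By continuity there are $t_0,\dots,t_{m-1}\in[0,T]$ with
$\varphi(t_j)=j$, and then
$$\varphi(t+t_j)\ge|\varphi(t)-j|\qquad\text{for all }t\in\R.$$

For $a\ge0$ and $0\le j<m$ we have $a^2\le2(a-j)^2+2m^2$, which implies
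$$\frac{a^2}{4m^2}\le\frac{(a-j)^2}2+\frac12.$$
Taking $a=\varphi(t)$, we obtain
\begin{align*}
\sum_{j=0}^{m-1}e^{-\psi(t+t_j)}\le\sum_{j=0}^{m-1}e^{-(a-j)^2}
&\le e^{1/2}e^{-a^2/4m^2}\sum_{j\in\mathbb Z}e^{-(a-j)^2/2}\\
&\le e^{1/2}(1+\sqrt{2\pi})\,e^{-a^2/4m^2}\le6e^{-\theta\psi(t)}.
\end{align*}
Integrate over $t\in[-T,T]$. Each interval $[t_j-T,t_j+T]$ contains $[0,T]$, so
$$m\int_0^Te^{-\psi}\le12\int_0^Te^{-\theta\psi}.$$
As $12/m\le s$, the inequality holds even without its last term.

\medskip
\emph{Case 2: $\psi<m^2$ on $[0,T]$.} For $0\le y\le m^2$ we have
$1-e^{-y}\ge y/(1+y)\ge y/(2m^2)$. We also have
$$1-\frac{\sin x}x\ge\frac17\min(1,x^2)\ge\frac17\big(1-e^{-x^2/2}\big).$$
Indeed, the left-hand side is at least $x^2/6-x^4/120$ for $|x|\le1$, and at
least $1-\sin1$ for $|x|\ge1$. It follows that
$$\frac1T\int_0^T\psi=\int\Big(1-\frac{\sin Tv}{Tv}\Big)d\Pi(v)\ge\frac{\chi(T)}7.$$
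Since $\chi$ is non-decreasing, we conclude that
$$\frac1T\int_0^Te^{-\psi}\le1-\frac{\chi(T)}{14m^2}\le e^{-\theta\chi(T)}
\le\frac1T\int_0^Te^{-\theta\chi}.$$
Clearly $\int_0^Te^{-\psi}\le\int_0^Te^{-\theta\psi}$ as well, and a convex
combination of the two bounds finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:vertex}]
Every perfect matching has exactly one edge in the star of $u$. So
$f=\sum_{e\ni u}a_ex_e$, where the $a_e$ depend only on the variables outside the
star. These variables have the same law in $\mathcal C$, $\mathcal C^-$ and
$\mathcal C^+$. Condition on them, apply \eqref{eq:fourier} with $a_0=0$, and
condition on $\zeta$ too. Only the average over $\tau$ remains.

Let $\Pi$ be the sum, over the rough edges $e\ni u$ of $\mathcal C$, of $\rho_e$
times the law of $\re(\zeta a_e\tilde\xi_e)$. By \eqref{eq:cf}, the product of
$\widehat X_e(\tau\zeta a_e)$ over these edges equals $\exp(-\psi(\tau))$ in
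$\mathcal C$, $\exp(-\theta\psi(\tau))$ in $\mathcal C^-$, and
$\exp(-\theta\chi(\tau))$ in $\mathcal C^+$.

The edges at $u$ which are already smooth in $\mathcal C$ contribute the same
factor in all three configurations. By \eqref{eq:cf}, this factor is positive,
even in $\tau$, and non-increasing for $\tau\ge0$. Let $h$ be its product with
the density of $|\tau|$. Theorem \ref{thm:relative} is then the conditional form
of the required inequality, and we finish by taking expectations.
\end{proof}

\section{Proof of Theorem \ref{thm:expander}}\label{sec:expander}

By Theorem \ref{thm:main}, we need only count the surviving perfect matchings and
bound a Gaussian polynomial from below. Both steps use standard tools.

\begin{lemma}\label{lem:count}
Let $G$ be $(\delta,D)$-expanding on $n$ vertices, and let $U$ contain each
vertex independently with probability $s=\delta/4$. Form $H$ by keeping each edge
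not contained in $U$ independently with probability at least $q$. If
$\kappa:=\delta qD\ge64\log n$, then with probability at least
$1-3\exp(-\kappa/32)$ the graph $H$ has at least $(\kappa/24)^{n/2}$ perfect
matchings.
\end{lemma}

\begin{proof}
We may assume that $G$ is itself a disjoint union of $(\delta,D)$-expanders. By
Chernoff's inequality, every vertex has at most $2sD$ neighbours in $U$, except
with probability $n\exp(-sD/3)\le\exp(-\kappa/32)$. Fix such a set $U$.

Consider one of the expanders, with parts of size $m$, and subsets $A,B$ of its
parts with $|A|+|B|>m$. Put $a:=\min(|A|,|B|)\ge1$. At least
$\delta Da-2sDa=\delta Da/2$ of the edges between $A$ and $B$ are not contained
in $U$. By Chernoff's inequality, $H$ has at least $\kappa a/4$ edges between $A$
and $B$, except with probability $\exp(-\kappa a/16)$.

The pair is determined by the smaller set, which has $a$ elements, and by the
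complement of the larger set in its part, which has fewer than $a$. So there are
at most $n^{2a}$ pairs with a given $a$ in the whole graph. The total failure
probability is at most
$$\sum_{a\ge1}\big(n^2\exp(-\kappa/16)\big)^a\le2\exp(-\kappa/32).$$

Suppose that no pair fails, and put $k:=\lfloor\kappa/4\rfloor\ge\kappa/8$. Since
$|A|+|B|-m\le a$, in each expander any sets $A,B$ are joined by at least
$k(|A|+|B|-m)$ edges of $H$. This is Ore's criterion for a bipartite graph to
have a $k$-regular spanning subgraph (see \cite{LP}). By the
Egorychev--Falikman theorem \cite{Ego,Fal}, a $k$-regular bipartite graph with
parts of size $m$ has at least $m!\,(k/m)^m\ge(k/3)^m$ perfect matchings. We
multiply these bounds over the expanders.
\end{proof}

The next lemma is in the spirit of Barvinok's analysis of Gaussian permanent
estimators \cite{Bar}.

\begin{lemma}\label{lem:gauss}
There is an absolute constant $C_0$ such that, for every non-zero
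$G$-polynomial $g$ on $n$ vertices with coefficients $c_M$, and independent
standard real Gaussians $\gamma_e$,
$$\E|g(\gamma)|^{-1/2}\le C_0^n\Big(\sum_M|c_M|^2\Big)^{-1/4}.$$
\end{lemma}

\begin{proof}
Let $Q$ be a non-zero, non-negative polynomial of degree at most two in any
number of standard Gaussians. The Carbery--Wright inequality \cite{CW} gives
$\P(Q\le t\,\E Q)=O(\sqrt t)$ for all $t>0$, with an absolute constant. Hence
\begin{equation}\label{eq:CW}
\E\,Q^{-1/4}\le C_0(\E Q)^{-1/4}.
\end{equation}

List the vertices as $u_1,\dots,u_n$. Let $Q_j$ be the conditional expectation of
$|g(\gamma)|^2$ given the variables on the edges which avoid $u_1,\dots,u_j$.
Then $Q_0=|g(\gamma)|^2$ and $Q_n=\sum|c_M|^2$, and each $Q_j$ is positive with
probability one. Once the variables on the edges avoiding $u_1,\dots,u_j$ are
fixed, $Q_{j-1}$ is a non-negative polynomial of degree at most two in variables
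from the star of $u_j$, and its mean is $Q_j$. So \eqref{eq:CW} gives
$\E Q_{j-1}^{-1/4}\le C_0\,\E Q_j^{-1/4}$, and we iterate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:expander}]
We absorb $z$ into $F$. Take $s=\delta/4$, $q=\alpha^2p$ and $\kappa=\delta qD$,
and choose $C$ so large that $\kappa\ge64\log n$. The last assertion of the
theorem follows at once from Theorem \ref{thm:main}(i) and Lemma
\ref{lem:count}.

For the first assertion, apply Lemma \ref{lem:count} to the graph of edges
$e\not\subseteq U$ with $b_e=1$ and $|\tilde\xi_e|\ge1$. Condition on $U$, $b$
and $\tilde\xi$, and suppose that the conclusion of the lemma holds. Then
$f(\eta)$ is a $G$-polynomial in $\gamma$ with at least $(\kappa/24)^{n/2}$
coefficients of modulus at least one. We have $K(w)\ge2^{-1/2}$ for $|w|\le1$,
and $K(w)\le|w|^{-1/2}$ for all $w$. So Theorem \ref{thm:main}(ii) and Lemma
\ref{lem:gauss} give
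$$2^{-1/2}\,\P(|F(\xi)|\le\varepsilon)\le\E K(f(\eta)/\varepsilon)
\le3\exp(-\kappa/32)+\varepsilon^{1/2}C_0^n(\kappa/24)^{-n/8}.$$
Put $\varepsilon=(cpD)^{n/4}$. If $c$ is small enough in terms of $\delta$, the
last term is at most $\exp(-n)$. Every vertex of a $(\delta,D)$-expander has
degree at least $\delta D$, so $n\ge\delta D\ge\kappa$. The probability is
therefore at most $6\exp(-\kappa/32)$. This is at most $\exp(-cpD)$ when $c$ is
small and $C$ is large.
\end{proof}

\section{More general results}\label{sec:general}

\subsection{Ranks}
The rank of a matrix is at most the matching number $\nu$ of its bipartite
graph of non-zero entries. For independent entries, the reverse inequality holds
in distribution after percolation.

\begin{theorem}\label{thm:rank}
Let $A=(\xi_{ij})$ be a rectangular matrix with arbitrary independent complex
entries. Let $G$ be the complete bipartite graph on its rows and columns, and let
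$H$ be as in Theorem \ref{thm:main}(i). Then for every $k$,
$$\P(\rank A<k)\le\P(\nu(H)<k).$$
\end{theorem}

\begin{proof}
Add to $G$ a one-element edge $\{v\}$ at each vertex, carrying an independent
standard real Gaussian $y_v$. Consider
$$F=\sum_{I,J}\det(x_{ij})_{i\in I,j\in J}\prod_{v\notin I\cup J}y_v,$$
where $I$ and $J$ run over the sets of $k$ rows and $k$ columns. All of its
monomials are perfect matchings of the enlarged hypergraph. With probability one,
it vanishes at $(\xi,y)$ exactly when $\rank A<k$.

Repeat the proof of Theorem \ref{thm:main} without ever changing the variables
$y_v$. Lemma \ref{lem:mono} allows this, because their characteristic functions
are positive. Lemma \ref{lem:vertex} allows it too, because
$\widehat{y_v}(\tau\zeta a)$ is positive and non-increasing in $|\tau|$, and so
can be included in $h$. We conclude that $\P(F(\xi,y)=0)$ is at most the
probability that $H$, together with all the one-element edges, contains no
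monomial of $F$. This is the event $\nu(H)<k$.
\end{proof}

\subsection{Ordinary percolation}
At the price of more thinning, the set $U$ can be removed. Write $G_q$ for the
hypergraph obtained by keeping each edge of $G$ independently with probability
$q$.

\begin{theorem}\label{thm:plain}
Let $G$ be $r$-uniform with $r\ge2$ and at least one edge. Suppose that every
vertex lies in at most $\Delta$ edges, and every pair of vertices in at most
$\Delta_2$ edges. Let $L\ge1$, and let the $\xi_e$ be independent with
$$\P(\tilde\xi_e\ne0)\ge2(1600r)^{2r}L^{2r+1}/\Delta.$$
Then for every $G$-polynomial $F$,
$$\P(F(\xi)=0)\le\P\big(G_{L/\Delta}\text{ contains no member of }\M(F)\big)
+n\exp\Big(-\frac{\Delta}{48L\Delta_2}\Big).$$
\end{theorem}

\begin{proof}
Take $s=1/(16rL)$ and $q=2L/\Delta$. The hypothesis says that
$\alpha^r\P(\tilde\xi_e\ne0)\ge q$. So Theorem \ref{thm:main}(i) remains true if
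$H$ keeps each edge $e\not\subseteq U$ with probability exactly $q$.

Let $d_U(u)$ be the number of edges $e\ni u$ with $e\setminus\{u\}\subseteq U$.
It is at most the sum, over $v\in U\setminus\{u\}$, of the number of edges
containing both $u$ and $v$. This is a sum of independent terms in
$[0,\Delta_2]$, with mean at most $\mu:=sr\Delta=\Delta/(16L)$. Let $\mathcal U$
be the family of sets $U$ with $d_U(u)\le2\mu$ for all $u$. It is closed under
taking subsets, and Chernoff's inequality gives
$\P(U\notin\mathcal U)\le n\exp(-\mu/(3\Delta_2))$.

It remains to show that, conditionally on $U\in\mathcal U$, the hypergraph $H$
stochastically dominates $G_{q/2}$. Fix an edge $e$, a vertex $u\in e$ and a set
$W\subseteq E\setminus\{e\}$. For $S\in\mathcal U$, put
$\pi(S):=\P(U=S,\ H\setminus\{e\}=W)$. Suppose that $u\in S$. Removing $u$ from
$S$ makes at most $d_S(u)$ further edges eligible for $H$, and each of them is
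absent with probability $1-q$. Since $2q\mu=1/4$, we get
$$\pi(S\setminus\{u\})\ge\frac{1-s}s(1-q)^{d_S(u)}\pi(S)
\ge\frac{1-s}s\cdot\frac34\,\pi(S)\ge\pi(S).$$
Thus, given $U\in\mathcal U$ and $H\setminus\{e\}=W$, the vertex $u$ lies outside
$U$ with probability at least $1/2$. So $e\in H$ with conditional probability at
least $q/2$. By averaging, the same bound holds when we condition on the status
of only some of the other edges. Revealing the edges one at a time gives the
required coupling.
\end{proof}

A threshold theorem for a family of perfect matchings therefore yields a
non-vanishing theorem for every polynomial supported on that family. For
instance, the Latin squares of order $N$ are the perfect matchings of a
$3$-uniform hypergraph with $n=3N^2$, $\Delta=N$ and $\Delta_2=1$. By
\cite{JP,Kee}, one of them survives with probability $1-o(1)$ when $L=C\log N$.
Hence any sum over all Latin squares with non-zero coefficients, such as the sum
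with the Alon--Tarsi signs, has point probabilities $o(1)$ as soon as
$\P(\tilde\xi_e\ne0)\ge C'(\log N)^7/N$.

\subsection{Complete hypergraphs}
Here no logarithmic factor need be lost.

\begin{theorem}\label{thm:hyper}
For each $r\ge2$ there are $c,C>0$ such that the following holds. Let $G$ be the
complete $r$-uniform hypergraph on $n$ vertices, where $r$ divides $n$. Let $F$
be a $G$-polynomial with $c_M\ne0$ for every perfect matching $M$. If the $\xi_e$
are independent and $\P(\tilde\xi_e\ne0)\ge p\ge Cn^{1-r}\log n$, then
$$\sup_z\P(F(\xi)=z)\le\exp\big(-c\min(pn^{r-1},n)\big).$$
\end{theorem}

For $p\le n^{2-r}$ this is optimal up to the value of $c$, because of isolated
vertices.

\begin{proof}
We use the spread lemma with its optimal error term (see \cite{Bell} and the
references there). It provides an absolute constant $C_1$ with the following
property. Suppose that a random member $M$ of a family of $m$-element sets
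satisfies $\P(S\subseteq M)\le\kappa^{-|S|}$ for all $S$, and let
$0<\varepsilon\le1/2$. Then a random set of density at least
$C_1\log(m/\varepsilon)/\kappa$ contains a member of the family with probability
at least $1-\varepsilon$.

Take $s=1/4$ and $m=n/r$. Except with probability $\exp(-n/12)$, we have
$|U|\le n/2$. In that case, split $V$ into $r$ parts of size $m$, the first of
which avoids $U$. No edge of the resulting complete $r$-partite hypergraph is
contained in $U$. A uniform perfect matching of this hypergraph contains $j$
given edges with probability at most
$$\big((m-j)!/m!\big)^{r-1}\le(3/m)^{j(r-1)}.$$
We may thus take $\kappa=(m/3)^{r-1}$. For large $C$, it follows that $H$ has no
perfect matching with probability at most
$\exp(-n/12)+m\exp(-\alpha^rp\kappa/C_1)$. The result now follows from Theorem
\ref{thm:main}(i).
\end{proof}

\section{Open questions}\label{sec:open}

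The example in Remark \ref{rem:sharp} relies on repeated edges. For simple graphs
we expect that the set $U$ can be omitted at the cost of a constant factor in the
density.

\begin{conjecture}
There is an absolute constant $c>0$ such that the following holds. If $G$ is a
simple graph, $F$ is a $G$-polynomial, and the $\xi_e$ are independent with
$\P(\tilde\xi_e\neq0)\ge p$, then $\P(F(\xi)=0)$ is at most the probability that
$G_{cp}$ contains no member of $\M(F)$.
\end{conjecture}

The second problem is the quadratic dependence on a row, which is also the
central difficulty in \cite{CTV}.

\begin{question}
Is there an analogue of Theorem \ref{thm:main} for polynomials of degree two in
the variables at each vertex?
\end{question}

A positive answer should give an exponential bound for the permanent of a random
symmetric matrix, a problem raised in \cite{HKS}. Kwan and Sauermann \cite{KS1}
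proved a polynomial bound. Our proof breaks down at \eqref{eq:fourier}, since the
characteristic function of a quadratic form is neither positive nor a product.

Finally, Vu has conjectured that the permanent of a random sign matrix vanishes
with super-exponentially small probability (see \cite{HKS}). Theorem
\ref{thm:main} cannot prove this, because the percolated graph has an isolated
vertex with probability at least $\exp(-O(n))$.

\end{document}
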